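\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fthree}{{\mathbb F}_{3}}
\newcommand{\fbar}{\overline{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the Classification of Optimal Ternary Cyclic Codes with Minimum Distance Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect nonlinear (PN) monomials are known to give optimal ternary cyclic codes with parameters $[3^m-1,3^m-2m-2,5]$. Two classification results for these codes are proved in this paper. First, for every $m>1$, each ternary cyclic code with these parameters comes from a PN monomial and is monomially equivalent to a code of Carlet, Ding and Yuan. In particular, the sufficient conditions of Li, Li, Helleseth, Ding and Tang are necessary. Second, the PN monomials $x^d$ are determined whenever $Bd\equiv A \pmod{3^m-1}$ for nonzero integers with $9|AB|(|A|+|B|)\le 3^{m/2}$. In characteristic three, this extends a theorem of Zieve from small positive exponents to negative and fractional exponents and their twists by multiplicative characters. It yields an explicit list of the optimal codes in the corresponding range.
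\end{abstract}

\section{Introduction}

We fix an integer $m>1$ and write $q=3^m$, $n=q-1$ and $s=n/2$. Let $\alpha$ generate $\fq^*$, and let $\C_{(i_1,\dots,i_k)}$ be the ternary cyclic code of length $n$ whose zeros are $\alpha^{i_1},\dots,\alpha^{i_k}$ and their conjugates. With coordinates indexed by $\fq^*$,
\[
\C_{(i_1,\dots,i_k)}=\Big\{(c_x)\in\fthree^{\,n}:\ \sum_{x\in\fq^*}c_xx^{i_j}=0 \mbox{ for } 1\le j\le k\Big\}.
\]
Every ternary cyclic code of length $n$ has this form. Two ternary codes are {\em monomially equivalent} if they differ by a permutation of the coordinates and changes of sign. The monomial $x^d$ is {\em perfect nonlinear} (PN), or {\em planar}, if $(x+a)^d-x^d$ permutes $\fq$ for every $a\in\fq^*$. Exponents are read modulo $n$, with representatives in $\{1,\dots,n\}$.

Carlet, Ding and Yuan \cite{CDY} showed that $\C_{(0,1,d)}$ has parameters $[3^m-1,3^m-2m-2,5]$ when $x^d$ is PN. Li, Li, Helleseth, Ding and Tang \cite{LLHDT} obtained the same optimal parameters for $\C_{(1,e,s)}$ in three situations: $m$ is even and $x^{e+s}$ is PN; $m$ is even and $e=2$; and $m$ is odd, $e$ is even and $ed\equiv 3^{\tau}\pmod s$ for some $\tau$ and some PN monomial $x^d$. All of these are sufficient conditions. Most later work has dealt with minimum distance four and the problems of Ding and Helleseth \cite{DH}; see \cite{WYZZ}, \cite{BZ} and their references. For PN monomials, it is conjectured that the two families in Lemma \ref{lem-CM} below are the only ones, up to multiplying the exponent by a power of $3$. After work of Leducq \cite{Leducq} and of Hernando, McGuire and Monserrat \cite{HMM}, Zieve \cite{Zieve} proved this for $d\le q^{1/4}+1$. Beierle and Beyne \cite{BB} classified the PN monomials over fields of order $p^{2^k}$, but only for $p>5$.

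In this paper we first prove a converse to these constructions that holds for all $m$ and makes no assumption on the zeros. The ternary cyclic codes with parameters $[3^m-1,3^m-2m-2,5]$ are exactly the codes $\C_{(\theta,u+\theta,ud+\theta)}$ with $\theta\in\{0,s\}$, $\gcd(u,n)=1$ and $x^d$ PN (Theorem \ref{thm-main}). This is a ternary counterpart of the correspondence between binary cyclic codes of distance five and almost perfect nonlinear monomials \cite{CCZ}. It turns the distance-five theorems of \cite{LLHDT} into a necessary and sufficient condition (Corollary \ref{cor-1es}). We then prove the conjecture on PN monomials for every $d$ that satisfies a congruence $Bd\equiv A\pmod n$ with $0<9|AB|(|A|+|B|)\le\sqrt q$ (Theorem \ref{thm-PN}). This covers at least $q^{1/3-o(1)}$ exponents, compared with $q^{1/4+o(1)}$ for Zieve's theorem, which we use for one case. The extension is needed for the codes, because a small $e$ does not lead to a small positive $d$. The resulting list of optimal codes $\C_{(1,e,s)}$ is Theorem \ref{thm-list}. We do not settle the conjecture for arbitrary $d$.

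\section{Auxiliary results about PN monomials, codes and rational functions}

We shall use two known results on PN monomials.

\begin{Lemma}\label{lem-CM}{\rm(\cite{CM})}
Let $h\ge0$. The monomial $x^{3^h+1}$ is PN over $\fq$ if and only if $m/\gcd(m,h)$ is odd. The monomial $x^{(3^h+1)/2}$ is PN over $\fq$ if and only if $\gcd(h,2m)=1$.
\end{Lemma}

\begin{Theorem}\label{thm-Zieve}{\rm(\cite{Zieve})}
Let $a$ be a positive integer with $3\nmid a$ and $(a-1)^4\le q$. If $x^a$ is PN over $\fq$, then $a=3^h+1$ with $m/\gcd(m,h)$ odd, or $a=(3^h+1)/2$ with $\gcd(h,2m)=1$.
\end{Theorem}

The next lemma explains why the parameters under study are optimal (compare \cite[Thm. 6]{LLHDT}).

\begin{Lemma}\label{lem-sphere}
A ternary linear code of length $n$, dimension at least $n-2m-1$ and minimum distance at least $5$ has parameters $[n,n-2m-1,5]$.
\end{Lemma}

\begin{IEEEproof}
A ternary ball of radius $2$ in length $N$ contains $2N^2+1$ words, and $2(n-1)^2+1>3^{2m}$ because $q\ge9$. So no code of length $n$ or $n-1$ and redundancy at most $2m$ has distance at least $5$. This excludes a larger dimension and, after puncturing, a larger distance.
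\end{IEEEproof}

We refer to \cite{Sti} for function fields, Kummer extensions and the Weil bound. Let $\fbar$ be the algebraic closure of $\fq$, let $\xi$ be transcendental over $\fbar$, and let $R,\tilde R\in\fbar(z)$ have nonzero derivatives. The {\em index} of $R$ at a point means its ramification index there. The following facts are standard.
\begin{itemize}
\item[F1:] Let $\hat K$ be the completion of $\fbar(\xi)$ at $\xi_0\in\fbar\cup\{\infty\}$. Over $\hat K$, the roots of $R(z)=\xi$ fall into conjugacy classes, one belonging to each point of $R^{-1}(\xi_0)$, and the size of the class is the index at that point. For $3\nmid\nu$, the field $\hat K$ has exactly one extension of degree $\nu$.
\item[F2:] The Galois group of $R(z)=\xi$ over $\fbar(\xi)$ is transitive on the roots. By L\"uroth's theorem, each block system gives a decomposition $R=F\circ S$ in which the blocks are the fibres of $S$.
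\item[F3:] Suppose that the curve $R(z)=\tilde R(t)$ is irreducible over $\fbar$, and that $R(z_0)=\tilde R(t_0)$ with coprime indices $\nu$ at $z_0$ and $\tilde\nu$ at $t_0$. Then the curve has a place at which local parameters at $z_0$ and $t_0$ have orders $\tilde\nu$ and $\nu$, respectively.
\end{itemize}

The last lemma of this section is due to Fried \cite{Fried} for polynomials. We include the proof in the form required here.

\begin{Lemma}\label{lem-Fried}
If the curve $R(z)=\tilde R(t)$ is reducible over $\fbar$, then $R=F\circ S$ and $\tilde R=\tilde F\circ\tilde S$, where $F$ and $\tilde F$ have degrees greater than $1$ and the equations $F(z)=\xi$ and $\tilde F(t)=\xi$ have the same splitting field over $\fbar(\xi)$.
\end{Lemma}

\begin{IEEEproof}
Let $\Omega$ and $\tilde\Omega$ be the sets of roots of $R(z)=\xi$ and $\tilde R(t)=\xi$, and let $G$ be the Galois group over $\fbar(\xi)$ of the field they generate. Reducibility means that $G$ is intransitive on $\Omega\times\tilde\Omega$. Let $N$ be the kernel of the action on $\tilde\Omega$. Each orbit is stable under the action of $N$ on the first factor, so $G$ is intransitive on $(\Omega/N)\times\tilde\Omega$. Repeat this step on the two factors alternately until both actions have the same kernel. By intransitivity, neither factor is then a single point. Now apply F2.
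\end{IEEEproof}

\section{All ternary cyclic codes with parameters $[3^m-1,3^m-2m-2,5]$}

We begin with a familiar reformulation of the minimum distance in terms of differences.

\begin{Lemma}\label{lem-diff}
The code $\C_{(0,u,v)}$ has minimum distance at least $5$ if and only if the vectors
\begin{equation}\label{eq-diff}
(x^u-y^u,\ x^v-y^v),\qquad x,y\in\fq^*,\ x\ne y,
\end{equation}
are pairwise distinct.
\end{Lemma}

\begin{IEEEproof}
These vectors are the syndromes of the words with $1$ at position $x$, $-1$ at position $y$ and $0$ elsewhere. They are therefore distinct if the distance is at least $5$. Conversely, put $P_x=(x^u,x^v)$. The entries of a codeword sum to zero. So a nonzero codeword of weight at most $4$ gives a relation $P_x=P_y$, $P_x+P_y+P_z=0$ or $P_x+P_y=P_z+P_w$ with distinct subscripts. These relations imply $P_x-P_y=P_y-P_x$, $P_x-P_y=P_y-P_z$ and $P_x-P_z=P_w-P_y$, respectively.
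\end{IEEEproof}

The code has no coordinate at $0$, so the condition in Lemma \ref{lem-diff} for $(u,v)=(1,d)$ looks weaker than the PN property. The next lemma closes this gap. It uses a power sum, as in the applications of Hermite's criterion to planar monomials \cite{Coulter}.

\begin{Lemma}\label{lem-local}
Let $1\le d\le n$. If $D(x)=(x+1)^d-x^d$ is injective on $\fq\setminus\{0,-1\}$, then $d$ is even and $x^d$ is PN over $\fq$.
\end{Lemma}

\begin{IEEEproof}
We have $D(-1-x)=(-1)^{d+1}D(x)$. Taking $x\notin\fthree$ shows that $d$ is even. Also $n\nmid 2d$, since otherwise $D$ would take values in $\fthree$, whereas $q-2>3$.

The image of $\fq\setminus\{0,-1\}$ has $q-2$ elements, contains $D(1)=0$ and is closed under negation. Its complement is thus $\{c,-c\}$ for some $c\ne0$. Since $D(0)=1$, $D(-1)=-1$ and $\sum_{y\in\fq}y^2=0$, we get
\[
\sum_{x\in\fq}D(x)^2=2-2c^2=c^2-1 .
\]
On the other hand, $\sum_x x^{2d}=\sum_x(x+1)^{2d}=0$ and $2d<2n$, so
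\[
\sum_{x\in\fq}D(x)^2=\sum_{x\in\fq}x^d(x+1)^d=\sum_{j=0}^d\binom dj\sum_{x\in\fq}x^{d+j}=-\binom{d}{n-d}.
\]
If $d_0,\dots,d_{m-1}$ are the ternary digits of $d$, then those of $n-d$ are $2-d_i$. By Lucas' theorem,
\[
c^2=1-\prod_{i=0}^{m-1}\binom{d_i}{2-d_i}.
\]
Each factor is $\binom02=0$, $\binom11=1$ or $\binom20=1$. As $c\ne0$, it follows that $c^2=1$. The two missing values are therefore $D(0)$ and $D(-1)$, and $D$ permutes $\fq$. Finally, $(x+a)^d-x^d=a^dD(x/a)$ for $a\neq0$.
\end{IEEEproof}

We can now describe all the codes.

\begin{Theorem}\label{thm-main}
A ternary cyclic code $\C$ has parameters $[3^m-1,3^m-2m-2,5]$ if and only if
\[
\C=\C_{(\theta,\,u+\theta,\,ud+\theta)},
\]
where $\theta\in\{0,s\}$, $\gcd(u,n)=1$ and $x^d$ is PN over $\fq$. In this case $\C$ is monomially equivalent to $\C_{(0,1,d)}$.
\end{Theorem}

\begin{IEEEproof}
Since $x^s=\pm1$, the map $(c_x)\mapsto(x^sc_x)$ is a monomial equivalence that adds $s$ to every subscript of $\C_{(i_1,\dots,i_k)}$. If $\gcd(u,n)=1$, then the permutation $x\mapsto x^u$ of the coordinates identifies $\C_{(0,u,ud)}$ with $\C_{(0,1,d)}$. This proves the last assertion. If $x^d$ is PN, then $\C_{(0,1,d)}$ has the stated parameters by Lemmas \ref{lem-diff} and \ref{lem-sphere}, as was shown in \cite{CDY}.

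Conversely, let $\C$ have these parameters. The exponents of its zeros form a union of $3$-cyclotomic cosets modulo $n$ of total size $2m+1$. We claim that at least two of these cosets have size $m$. For $m=2$ this holds because $\{0\}$ and $\{s\}$ are the only cosets of size $1$. For $m\ge3$, Zsigmondy's theorem \cite{Zs} gives a prime $\ell\mid n$ that divides no $3^j-1$ with $0<j<m$; clearly $\ell\ge5$. If the coset of $i$ has size $j<m$, then $n\mid i(3^j-1)$, and so $\ell\mid i$. Consider the $n(\ell-1)$ words with $1$ at $x$, $-1$ at $y$ and $0$ elsewhere, where $x\ne y$ and $x^\ell=y^\ell$. They have distinct syndromes, and they satisfy every parity check that comes from a coset of size less than $m$. With at most one coset of size $m$ we would get $n(\ell-1)\le q$, which is false. The claim follows.

Hence there are two cosets of size $m$ and one of size $1$. We may write $\C=\C_{(\theta,u+\theta,v+\theta)}$ with $\theta\in\{0,s\}$. Then $\C_{(0,u,v)}$ has distance $5$, so the vectors (\ref{eq-diff}) are distinct. Exactly $n(\gcd(u,n)-1)$ of them have first entry $0$. This number is at most $q$, so $\gcd(u,n)\le2$, and likewise $\gcd(v,n)\le2$. If $u$ and $v$ were both even, all pairs $(x,-x)$ would give the zero vector. By symmetry we may therefore assume that $\gcd(u,n)=1$, and write $v\equiv ud\pmod n$.

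Now $\C_{(0,1,d)}$ has distance $5$. Lemma \ref{lem-diff}, applied to the pairs $(x+1,x)$, shows that $(x+1)^d-x^d$ is injective on $\fq\setminus\{0,-1\}$. By Lemma \ref{lem-local}, $x^d$ is PN.
\end{IEEEproof}

\begin{Corollary}\label{cor-1es}
The code $\C_{(1,e,s)}$ has parameters $[3^m-1,3^m-2m-2,5]$ if and only if there is a PN monomial $x^d$ over $\fq$ such that
\begin{itemize}
\item $m$ is even and $e\equiv d+s\pmod n$; or
\item $m$ is odd, $e$ is even and $ed\equiv1\pmod s$.
\end{itemize}
It is then monomially equivalent to $\C_{(0,1,d)}$.
\end{Corollary}

\begin{IEEEproof}
The code is equivalent to $\C_{(0,1+s,e+s)}$. By the proof of Theorem \ref{thm-main}, one of $1+s$ and $e+s$ must be a unit modulo $n$, and the distance is then $5$ exactly when the other one, divided by this unit, is a PN exponent $d$. Such exponents are even by Lemma \ref{lem-local}.

If $m$ is even, then $s$ is even and $(1+s)^2\equiv1\pmod n$. Hence $d\equiv(e+s)(1+s)\equiv e+s+es\pmod n$. This is even only if $e$ is even, and then it equals $e+s$.

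If $m$ is odd, then $1+s$ is even, so the unit is $e+s$. This means that $e$ is even and prime to $s$. The congruence $d(e+s)\equiv1+s\pmod n$ then says that $d$ is even and $ed\equiv1\pmod s$.
\end{IEEEproof}

\begin{Remark}
The sufficiency in Corollary \ref{cor-1es} is due to Li et al.\ \cite[Lemmas 9 and 10, Thms. 7 and 9]{LLHDT}, whose proofs use the multiplication by $x^s$ implicitly. Their separate class $e=2$ for even $m$ \cite[Thm. 8]{LLHDT} is included, since $s+2=3\cdot\frac{3^{m-1}+1}{2}$. Thus all the distance-five codes of \cite{LLHDT} are monomially equivalent to codes of \cite{CDY}, although the generator polynomials differ.
\end{Remark}

\begin{Example}
Let $m=3$. Since $8\cdot18\equiv10\cdot4\equiv1\pmod{13}$, the $[26,19,5]$ codes $\C_{(1,8,13)}$ and $\C_{(1,10,13)}$ of \cite{LLHDT} are equivalent to the BCH code $\C_{(0,1,18)}=\C_{(0,1,2)}$ and to $\C_{(0,1,4)}$, respectively.
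\end{Example}

\section{PN monomials with fractional exponents}

In this section $A$ and $B$ are integers prime to $3$ such that
\begin{equation}\label{eq-height}
Bd\equiv A\pmod n,\qquad 9|AB|(|A|+|B|)\le\sqrt q .
\end{equation}
They need not be coprime. We may take $B>0$ and write $A/B=a/b$ in lowest terms with $b>0$. Let $r$ be the additive order of $bd-a$ modulo $n$. It divides both $n$ and $\gcd(A,B)$, and (\ref{eq-height}) remains true for the pair $(ra,rb)$. We therefore assume that $A=ra$ and $B=rb$. The character $y\mapsto y^{bd-a}$ maps $\fq^*$ onto the group $\mu_r$ of $r$-th roots of unity.

In the first four subsections we suppose that $x^d$ is PN over $\fq$. In particular, $d$ is even.

\subsection{Passing to larger fields}

Pairs are multiplied and divided coordinatewise. The graph $\Gamma=\{(y,y^d):y\in\fq^*\}$ is a group, and it contains $(z^B,z^A)$ for all $z\in\fq^*$. We call a field $K\supseteq\fq$ {\em regular} if $\fq$ is algebraically closed in $K$, and we put
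\[
\Gamma_K=\Gamma\cdot\{(z^B,z^A):z\in K^*\}.
\]

\begin{Lemma}\label{lem-transfer}
Let $A\ne B$ and let $K$ be regular. If $P_1-P_2=P_3-P_4$ with all $P_i\in\Gamma_K$, then $P_1=P_2$ or $P_1=P_3$.
\end{Lemma}

\begin{IEEEproof}
Suppose that $P_1\ne P_2$ and $P_1\neq P_3$. Write $P_i=(\gamma_iz_i^B,\gamma_i^dz_i^A)$ with $\gamma_i\in\fq^*$. After dividing by $(z_1^B,z_1^A)$ we may assume that $z_1=1$. If $P_i$ and $P_1$ have the same first coordinate, then $z_i$ is algebraic over $\fq$, so $z_i\in\fq$, $P_i\in\Gamma$ and $P_i=P_1$. Hence the form
\[
W=Z_1Z_2Z_3Z_4(\gamma_1Z_1^B-\gamma_2Z_2^B)(\gamma_1Z_1^B-\gamma_3Z_3^B)
\]
does not vanish at the point $(z_1:z_2:z_3:z_4)$. This point lies on the subscheme $\mathcal Z$ of $\mathbb P^3$ defined by
\begin{equation}\label{eq-curve}
\left\{\begin{array}{l}
\gamma_1Z_1^B-\gamma_2Z_2^B-\gamma_3Z_3^B+\gamma_4Z_4^B=0\\[2pt]
\gamma_1^dZ_1^A-\gamma_2^dZ_2^A-\gamma_3^dZ_3^A+\gamma_4^dZ_4^A=0,
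\end{array}\right.
\end{equation}
where the second equation is multiplied by $(Z_1Z_2Z_3Z_4)^{|A|}$ if $A<0$. Its degree $A'$ is $A$ or $3|A|$. Since $x^d$ is PN, $W$ vanishes at every $\fq$-rational point of $\mathcal Z$. In particular, $L=\fq(z_2,z_3,z_4)$ is larger than $\fq$.

The first surface in (\ref{eq-curve}) is smooth, hence irreducible, and it is not contained in the second. Indeed, for $A>0$ the second surface is smooth of a different degree. For $A<0$ it contains no point with exactly one zero coordinate, while the first does. So $\mathcal Z$ is a complete intersection curve of degree $A'B$, with
\[
\dim H^1(\mathcal O_{\mathcal Z})=1+\tfrac12A'B(A'+B-4).
\]
As $L$ is regular, it is the function field of an absolutely irreducible component $\mathcal X$ of $\mathcal Z$. The map $H^1(\mathcal O_{\mathcal Z})\to H^1(\mathcal O_{\mathcal X})$ is onto, so the displayed number bounds the genus $g$ of $L$. By (\ref{eq-height}) we have $A'B(A'+B)\le\sqrt q$, and thus $2g\le\sqrt q-2A'B$. By the Weil bound, the number of rational places of $L$ is at least
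\[
q+1-2g\sqrt q>2A'B\sqrt q\ge A'B(2B+4).
\]
But $W$ has degree $2B+4$ and does not vanish identically on $\mathcal X$, so it vanishes at no more than $A'B(2B+4)$ places. This is a contradiction.
\end{IEEEproof}

\begin{Lemma}\label{lem-A>B}
We have $a>b\ge1$.
\end{Lemma}

\begin{IEEEproof}
Suppose that $A=B$. Then $A=B=r$, and $y^d=y$ on the group of $r$-th powers in $\fq^*$. As $x^d$ is PN, the differences of distinct elements of this group are distinct, so $\frac nr(\frac nr-1)\le n$. This is impossible, because (\ref{eq-height}) gives $r\le\sqrt q/18$.

Suppose that $A<B$, and let $K=\fq((\pi))$, which is regular. A power series with constant term $1$ has a unique $B$-th root with constant term $1$, and this defines its $(A/B)$-th power. Moreover $(-1,1)\in\Gamma$. Hence, for any $y\in\pi\fq[[\pi]]$, the group $\Gamma_K$ contains
\begin{align*}
P_1&=\big(\pi^{-B}+1,\ \pi^{-A}(1+\pi^B)^{A/B}\big), & P_2&=(\pi^{-B},\ \pi^{-A}),\\
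P_3&=\big(-(1-y),\ (1-y)^{A/B}\big), & P_4&=\big(1+y,\ (1+y)^{A/B}\big).
\end{align*}
Here $P_1-P_2=(1,\beta)$, where $\beta$ has order $B-A>0$, and $P_3-P_4=(1,\frac ABy+O(y^2))$. Since $3\nmid AB$, Hensel's lemma provides a $y$ for which the two differences agree. This contradicts Lemma \ref{lem-transfer}.
\end{IEEEproof}

\subsection{A family of rational functions}

Choose integers $u,v$ with $ub+va=1$, taking $(u,v)=(1,0)$ if $b=1$. Put $\rho(X,Y)=Y^b/X^a$ and $\zeta(X,Y)=X^uY^v$. For any field $K$, the map $(\rho,\zeta)$ is an automorphism of $(K^*)^2$, with inverse
\[
(\kappa,z)\mapsto U_\kappa(z)=(\kappa^{-v}z^b,\ \kappa^uz^a).
\]
We have $\rho(\Gamma)=\mu_r$. For each $\kappa\in\mu_r$ fix $c_\kappa\in\fq^*$ with $U_\kappa(c_\kappa)\in\Gamma$, taking $c_1=1$. Since $U_1(z^r)=(z^B,z^A)$, the point $U_\kappa(z)$ lies in $\Gamma_K$ whenever $z/c_\kappa$ is an $r$-th power in $K^*$. For $\kappa\in\mu_r$ define
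\[
R_\kappa(z)=\rho\big(U_\kappa(z)-(1,1)\big)=\frac{(\kappa^uz^a-1)^b}{(\kappa^{-v}z^b-1)^a}.
\]
Rational functions of a similar kind are used for fractional exponents in \cite{KOPS}.

\begin{Lemma}\label{lem-collision}
Let $K$ be regular, let $\kappa,\lambda\in\mu_r$, and let $z,t\in K\setminus\fq$ satisfy $R_1(z)=\lambda R_\kappa(t)$. Define $w\in K^*$ by
\begin{equation}\label{eq-w}
\frac{U_1(z)-(1,1)}{U_\kappa(t)-(1,1)}=U_\lambda(w).
\end{equation}
If $z$, $t/c_\kappa$ and $w/c_\lambda$ are $r$-th powers in $K$, then $\kappa=1$ and $z=t$.
\end{Lemma}

\begin{IEEEproof}
The map $\rho$ takes the value $\lambda$ on the left side of (\ref{eq-w}), so $w$ is well defined. The four points in
\[
U_1(z)-(1,1)=U_\lambda(w)U_\kappa(t)-U_\lambda(w)
\]
lie in $\Gamma_K$, and $U_1(z)\ne(1,1)$. Lemma \ref{lem-transfer} gives $U_\lambda(w)=(1,1)$ and $U_1(z)=U_\kappa(t)$.
\end{IEEEproof}

Put $\varepsilon=(-1)^{a-b}$ and write $a-b=3^kc$ with $3\nmid c$. A ramified point of $R_\kappa$ is called {\em free} if it is not $0$, $\infty$, a zero or a pole.

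\begin{Lemma}\label{lem-ram}
The following hold over $\fbar$.
\begin{enumerate}
\item $R_1$ has degree $b(a-1)$. Its poles are $z=1$, of order $a-b$, and the other $b-1$ roots of $z^b=1$, of order $a$. For $\kappa\ne1$, $R_\kappa$ has degree $ab$ and all its poles have order $a$.
\item $R_\kappa(0)=\varepsilon$ and $R_\kappa(\infty)=\kappa$, and the index at both points is $b$.
\item There are $c-1$ free points if $\kappa=1$, and $c$ free points if $\kappa\ne1$. They are roots of $\kappa^{u+v}z^{a-b}=1$, and each has index $3^k$ or $3^k+1$. The sum of their indices is at most $2(a-b)-2$ if $\kappa=1$, and at most $a-b+c$ if $\kappa\ne1$.
\end{enumerate}
\end{Lemma}

\begin{IEEEproof}
Write $(X,Y)=U_\kappa(z)$. The polynomials $X-1$ and $Y-1$ have simple roots, and they vanish together only for $\kappa=1$ and $z=1$. This gives 1). Expanding at $0$ and $\infty$ and using $b<a$ gives 2). Next,
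\[
\frac{R_\kappa'(z)}{R_\kappa(z)}=\frac{ab\,(X-Y)}{z(X-1)(Y-1)}.
\]
So the free points are the roots of $Y/X-1=\kappa^{u+v}z^{a-b}-1$, except for $z=1$ when $\kappa=1$. There are $c$ roots, each of multiplicity $3^k$. At a free point $z_0$ the derivative vanishes to order exactly $3^k$, so the index is at most $3^k+1$. Modulo $(z-z_0)^{3^k}$ we have $R_\kappa\equiv(X-1)^{b-a}$. This is a $3^k$-th power, hence congruent to a constant, so the index is at least $3^k$. The bounds on the sums follow.
\end{IEEEproof}

\begin{Lemma}\label{lem-decomp}
Let $R_1=F\circ S$ over $\fbar$ with $\deg F>1$, and suppose that the order of the pole $S(1)$ of $F$ divides $a$. Then $\deg S=a-b\le2$ and $b\ge4$, and $F$ has index $b$ at $S(0)$ and at $S(\infty)$.
\end{Lemma}

\begin{IEEEproof}
The order of the pole $S(1)$ also divides $a-b$, so this pole is simple. Counting its preimages gives $\deg S=a-b+ja$ for some $j\ge0$, and so $\gcd(a,\deg S)=1$. As $\deg F>1$, the function $F$ has other poles. If one of them has order $\nu$, then $S$ has index $a/\nu$ at each of its preimages. Hence $a/\nu$ divides $\deg S$, and $\nu=a$. This fibre of $S$ is therefore unramified, and it consists of roots of $z^b=1$ other than $1$. It follows that $j=0$ and
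\begin{equation}\label{eq-degS}
\deg S=a-b\le b-1 .
\end{equation}

Normalize $S(1)=\infty$ and put $x=1/(z-1)$, so that $S$ is a polynomial in $x$. The $b-1$ simple roots of $(x+1)^b-x^b$ form a union of unramified fibres of $S$. Hence $(x+1)^b-x^b$ is a polynomial in $S$. Since $b>1$ and $3\nmid b$, its derivative is nonzero at $x=0$ and $x=-1$. Thus $S$ is unramified at $z=\infty$ and $z=0$, and $F$ has index $b$ at their images.

If $\deg S\ge3$, the fibre of $S$ through $z=\infty$ contains a point other than $0$ and $\infty$. There $R_1$ takes the value $1$ with index at least $b$, so the point is free. Then $c\ge2$ and $b\le3^k+1\le a-b$, contrary to (\ref{eq-degS}). Hence $\deg S\le2$. Finally, $b=2$ would force $a=3$ by (\ref{eq-degS}). Since $3\nmid ab$, we get $b\ge4$.
\end{IEEEproof}

Let $J$ be the absolute Galois group of $\fbar((\xi^{-1/a}))$, and let $\Delta$ be the set of the $a-b$ roots of $R_1(z)=\xi$ that belong to the pole $z=1$. By F1, Lemma \ref{lem-ram} and $\gcd(a,a-b)=1$, the group $J$ is transitive on $\Delta$ and fixes the other roots of $R_1(z)=\xi$. For $\kappa\ne1$ it fixes every root of $\lambda R_\kappa(t)=\xi$.

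\subsection{The case $r=1$}

The next proof combines the fixed-point description of exceptional maps, which goes back to Cohen \cite{Cohen}, with a counting argument in the spirit of Jordan's theorem on primitive groups.

\begin{Lemma}\label{lem-r=1}
If $r=1$, then $b=1$.
\end{Lemma}

\begin{IEEEproof}
Let $\Omega$ be the set of roots of $R_1(z)=\xi$, and consider the Galois group of $\fq(\Omega)$ over $\fq(\xi)$. Let $G$ be the subgroup that fixes the constants. It is the Galois group over $\fbar(\xi)$, and so it is transitive on $\Omega$. Let $\Phi$ be the coset of $G$ that acts on the constants as the $q$-th power map. If $\sigma\in\Phi$ fixes two roots $z$ and $t$, then $\fq(z,t)$ is regular, and $z=t$ by Lemma \ref{lem-collision}. By transitivity, the average number of fixed roots over $\Phi$ is $1$. Hence every $\sigma\in\Phi$ fixes exactly one root.

We claim that if a subgroup $H\le G$ is transitive on a nonempty set $\Lambda\subseteq\Omega$ and fixes $\Omega\setminus\Lambda$ pointwise, then $\Lambda$ is a block of $G$. Let $\Phi^*$ be the set of $\sigma\in\Phi$ whose fixed root lies in $\Lambda$. For $\delta\in\Lambda$ put $\Phi_\delta=\{\sigma\in\Phi:\sigma\delta\in\Lambda\}$. If $\sigma\in\Phi_\delta$, then $\tau\sigma$ fixes $\delta$ for some $\tau\in H$. A fixed root of $\sigma$ outside $\Lambda$ would be a second fixed root of $\tau\sigma$. So $\Phi_\delta\subseteq\Phi^*$. Both sets have $|\Phi||\Lambda|/|\Omega|$ elements, so they are equal for every $\delta\in\Lambda$. Consequently, for each $\sigma\in\Phi$, the set $\sigma\Lambda$ is equal to $\Lambda$ or disjoint from it. For $g\in G$ and $\sigma_0\in\Phi^*$ we have $g\Lambda=g\sigma_0\Lambda$ and $g\sigma_0\in\Phi$. The claim follows.

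Suppose now that $b>1$. The claim, applied to the image of $J$, shows that $\Delta$ is a block. By F2, $R_1=F\circ S$ with $\deg S=a-b$ and $\deg F>1$. The common value of $S$ on $\Delta$ is fixed by the absolute Galois group of $\fbar((1/\xi))$, so the pole $S(1)$ of $F$ is simple. Lemma \ref{lem-decomp} gives $a-b\le2$. Since $a\equiv bd\pmod n$, the integer $a$ is even and $b$ is odd. Hence $a-b=1$.

Then $R_1$ has no free points and $R_1(0)=-1$. Its fibre over $1$ consists of $\infty$, with index $b$, and of unramified points. By F1 at $\xi_0=1$ and the claim, $G$ has a block of size $b$. This gives a second decomposition $R_1=F\circ S$, with $\deg S=b$ and $\deg F=a-1>1$. The pole $S(1)$ is simple because $a-b=1$. Lemma \ref{lem-decomp} now yields $b=\deg S=1$, a contradiction.
\end{IEEEproof}

\subsection{The case $r>1$}

Here we compare $R_1$ with $R_\kappa$ for $\kappa\ne1$.

\begin{Lemma}\label{lem-irred}
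For $\kappa,\lambda\in\mu_r$ with $\kappa\ne1$, the curve $R_1(z)=\lambda R_\kappa(t)$ is irreducible over $\fbar$.
\end{Lemma}

\begin{IEEEproof}
Suppose not, and write $R_1=F\circ S$ and $\lambda R_\kappa=\tilde F\circ\tilde S$ as in Lemma \ref{lem-Fried}. The group $J$ fixes the roots of $\tilde F(t)=\xi$, and hence those of $F(z)=\xi$. So all pole orders of $F$ divide $a$. By Lemma \ref{lem-decomp}, $a-b\le2$, and $F$ has a point of index $b\ge4$ over each of the values $\varepsilon$ and $1$.

By F1 and the equality of the splitting fields, $\tilde F$ has a point of index greater than $2$ over each of these values. As $k=0$, all free points of $R_\kappa$ have index $2$. So $\lambda R_\kappa$ takes each of the values $\varepsilon$ and $1$ at $t=0$ or $t=\infty$, that is,
\[
\{\varepsilon,1\}\subseteq\{\lambda\varepsilon,\lambda\kappa\}.
\]
There are two cases.
\begin{enumerate}
\item $a-b=1$: Then $\{-1,1\}=\{-\lambda,\lambda\kappa\}$. This forces $\kappa=1$, a contradiction.
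\item $a-b=2$: Then $a$ and $b$ are odd and $\varepsilon=1$. The only free point of $R_1$ is $-1$, and $R_1(-1)=1$. So $R_1$, and hence $F$ and $\tilde F$, are unramified over all values other than $0$, $1$ and $\infty$. Write $\{0,\infty\}=\{t_0,t_1\}$, where $\lambda R_\kappa(t_0)=1$. Since $\kappa\ne1$, the value $\lambda R_\kappa(t_1)$ is none of $0$, $1$, $\infty$. Hence $\tilde S$ has index $b$ at $t_1$, and $\deg\tilde S\ge b$. Let $y$ be a point over $1$ at which $\tilde F$ has index $\nu>2$. Its only possible preimage under $\tilde S$ is $t_0$. Therefore $b=\nu\deg\tilde S>b$, a contradiction.
\end{enumerate}
\end{IEEEproof}

\begin{Lemma}\label{lem-r>1}
If $r>1$, then $r=2$, $b=1$ and $a=(3^h+1)/2$ for some $h\ge1$.
\end{Lemma}

\begin{IEEEproof}
Fix $\kappa\in\mu_r\setminus\{1\}$ and let $\lambda\in\mu_r$ be arbitrary. By Lemma \ref{lem-irred}, the function field $L=\fq(z,t)$ of the curve $R_1(z)=\lambda R_\kappa(t)$ is regular. Define $w$ by (\ref{eq-w}), and let $K$ be obtained from $L$ by adjoining $r$-th roots of $z$, $t/c_\kappa$ and $w/c_\lambda$. By Lemma \ref{lem-collision}, $K$ is not regular. Hence $[\fbar K:\fbar L]<r^3$. By Kummer theory there are a prime $\ell\mid r$ and integers $0\le i,j,l<\ell$, not all zero, such that
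\begin{equation}\label{eq-Kummer}
z^it^jw^l\mbox{ is an $\ell$-th power in }\fbar L .
\end{equation}
Note that $\ell\ne3$. We test (\ref{eq-Kummer}) at places supplied by F3.

At a place over $z=1$ and a pole $t_0$ of $R_\kappa$, we have $\ord(z-1)=a$ and $\ord(t-t_0)=a-b$. The first coordinate of (\ref{eq-w}) reads $(z^b-1)/(\kappa^{-v}t^b-1)=\lambda^{-v}w^b$, so $\ord w=1$. As $\ord z=\ord t=0$, we get $l=0$.

Call a point {\em plain} for a rational function if it is unramified and different from $0$ and $\infty$. Pair a plain point on one side with $0$ or $\infty$ on the other. At the resulting place one of $z,t$ has order $\pm1$ and the other has order $0$. This shows:
\begin{itemize}
\item[(a)] if $R_\kappa$ has a plain point over $\varepsilon/\lambda$ or $1/\lambda$, then $i=0$;
\item[(b)] if $R_1$ has a plain point over $\lambda\varepsilon$ or $\lambda\kappa$, then $j=0$.
\end{itemize}
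By Lemma \ref{lem-ram}, the indices at $0$, $\infty$ and the free points add up to at most $2a$ for $R_\kappa$, and to at most $2(a-1)$ for $R_1$.

If $b\ge4$, these totals are smaller than the degrees $ab$ and $b(a-1)$, so both (a) and (b) apply. If $b=2$, then $\varepsilon=-1$. The two fibres in (a) are then distinct and have total size $4a>2a$, counted with indices. Also, no fibre of $R_1$ contains both $0$ and $\infty$, so the points that are not plain contribute at most $2(a-1)-2<\deg R_1$ to a fibre in (b). Again (a) and (b) apply. In both cases $i=j=l=0$, which is excluded. As $3\nmid b$, we conclude that $b=1$.

We next show that $i\ne0$. Otherwise $t$ is an $\ell$-th power in $\fbar L$. Since $R_\kappa$ is now unramified at $0$ and $\infty$, F3 shows that all indices of $R_1$ over $\lambda\varepsilon$ and $\lambda\kappa$ are divisible by $\ell$. These fibres therefore consist of free points of index $3^k+1$. Hence $a-1=\deg R_1$ is even, and $\varepsilon=1\ne\kappa$. The two fibres are thus distinct and have total size $2(a-1)$. This exceeds the bound $2(a-1)-2$ of Lemma \ref{lem-ram}.

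So $i\ne0$ for every choice of $\lambda$. By (a), $R_\kappa$ has no plain point over any element of $\mu_r$. Adding the indices in these $r$ fibres gives
\[
ra\le2+(a-1+c)\le2a .
\]
Hence $r=2$, $\kappa=-1$, $c=a-1$, and equality holds throughout. The fibres of $R_{-1}(t)=-(t^a+1)/(t-1)^a$ over $\pm1$ therefore consist of the simple points $0$ and $\infty$ and of the roots of $t^{a-1}+1$, each with index $2$. Thus, for some constant $\beta$,
\[
(t^a+1)^2-(t-1)^{2a}=\beta\, t\,(t^{a-1}+1)^2 .
\]
It follows that $(t-1)^{2a}$ has at most five nonzero terms, with exponents among $0,1,a,2a-1,2a$. By Lucas' theorem, the number of nonzero terms is $2^{n_1}3^{n_2}$, where $n_1$ and $n_2$ count the ternary digits of $2a$ equal to $1$ and to $2$. Since $2a\ge4$ and $3\nmid2a$, we have $n_1+n_2\ge2$. Hence $n_1=2$, $n_2=0$ and $2a=3^h+1$.
\end{IEEEproof}

The polynomial identity reached in this proof is, up to the sign of $t$, the one that Ding and Helleseth \cite{DH} observed for the exponents $(3^h+1)/2$.

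\subsection{The classification}

\begin{Theorem}\label{thm-PN}
Let $A$ and $B$ be integers prime to $3$ with $Bd\equiv A\pmod{3^m-1}$ and $9|AB|(|A|+|B|)\le3^{m/2}$. Then $x^d$ is PN over $\fq$ if and only if $a=A/B$ is an integer and, for some $h\ge0$, one of the following holds:
\begin{enumerate}
\item $a=3^h+1$, $d\equiv a\pmod n$ and $m/\gcd(m,h)$ is odd;
\item $a=(3^h+1)/2$, $d\equiv a\pmod n$ and $\gcd(h,2m)=1$;
\item $a=(3^h+1)/2$, $d\equiv a+s\pmod n$ and $\gcd(h+m,2m)=1$.
\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
We have
\begin{equation}\label{eq-shift}
\frac{3^h+1}2+s\equiv\frac{3^{h+m}+1}2\pmod n,
\end{equation}
so sufficiency follows from Lemma \ref{lem-CM}. Conversely, let $x^d$ be PN. Then $a>b\ge1$ by Lemma \ref{lem-A>B}. If $r=1$, Lemma \ref{lem-r=1} gives $b=1$, and so $d\equiv a\pmod n$. Since (\ref{eq-height}) implies $(a-1)^4\le q$, Theorem \ref{thm-Zieve} gives 1) or 2). If $r>1$, Lemma \ref{lem-r>1} gives $b=1$, $a=(3^h+1)/2$ and $r=2$, so $d\equiv a+s\pmod n$. Now 3) follows from (\ref{eq-shift}) and Lemma \ref{lem-CM}.
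\end{IEEEproof}

\begin{Remark}\label{rem-three}
The condition $3\nmid AB$ is only a normalization. Factors $3$ can be removed from nonzero $A$ and $B$ by replacing $d$ with another element of its cyclotomic coset, and this does not affect the PN property. All pairs with $|A|,|B|\le q^{1/6}/3$ satisfy the inequality in (\ref{eq-height}). Distinct fractions $A/B$ of this size, with $B$ a prime not dividing $n$, give distinct exponents modulo $n$. So the theorem covers at least $q^{1/3-o(1)}$ exponents.
\end{Remark}

\section{Explicit lists of optimal codes with minimum distance five}

Combining the two preceding sections, we first determine the optimal codes $\C_{(1,e,s)}$ for which $e$ is a small fraction modulo $s$.

\begin{Theorem}\label{thm-list}
Let $Be\equiv A\pmod s$, where $A$ and $B>0$ are coprime integers with $3\nmid AB$ and $72|A|B(|A|+B)\le3^{m/2}$. Then $\C_{(1,e,s)}$ has parameters $[3^m-1,3^m-2m-2,5]$ if and only if, for some $h\ge0$, one of the following holds:
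\begin{enumerate}
\item $m$ is even, $B=1$, $A=3^h+1$, $m/\gcd(m,h)$ is odd and $e\equiv A+s\pmod n$;
\item $m$ is even, $B=1$, $A=(3^h+1)/2$ and $\gcd(m,h)=1$;
\item $m$ is odd, $e$ is even, $A=1$ and $B=3^h+1$;
\item $m$ is odd, $e$ is even, $A=1$, $B=(3^h+1)/2$ and $\gcd(m,h)=1$.
\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
Let $m$ be even and put $d=e+s$. By Corollary \ref{cor-1es} we must decide when $x^d$ is PN. Since $2Bd\equiv2A\pmod n$, Theorem \ref{thm-PN} applies to the pair $(2A,2B)$. Its first case is 1). For even $m$, the gcd conditions in its other two cases both reduce to $\gcd(m,h)=1$. These two cases cover both residues modulo $n$ that are congruent to $A$ modulo $s$, and so they give 2).

Let $m$ be odd. If the code has the stated parameters, then $e$ is even and $ed\equiv1\pmod s$ with $x^d$ PN. Hence $2Ad\equiv2B\pmod n$. By Theorem \ref{thm-PN}, $B/A$ is a positive integer, so $A=1$, and $B$ is as in 3) or 4). Conversely, assume 3) or 4), and let $d$ be the even one of $B$ and $B+s$. Then $x^d$ is PN by Lemma \ref{lem-CM} and (\ref{eq-shift}), and $ed\equiv1\pmod s$. So Corollary \ref{cor-1es} applies.
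\end{IEEEproof}

\begin{Example}
In \cite{LLHDT}, optimal codes $\C_{(1,e)}$ of distance four are obtained from
\[
e\in\{16,\ 20,\ s-2,\ s-5,\ s+7,\ s+10,\ 2(3^{m-1}-1),\ 5(3^{m-1}-1)\}.
\]
The last two exponents lie in the cyclotomic cosets of $-4$ and $-10$. For $m\ge19$, Theorem \ref{thm-list} applies to all eight with $B=1$ and $|A|\le20$. The subcode $\C_{(1,e,s)}$ then has distance five only for $e=s+10$ and $m\equiv2\pmod4$.
\end{Example}

The same argument applies when the zeros are not normalized.

\begin{Corollary}
Let $\theta\in\{0,s\}$, and let $Bj\equiv Ai\pmod s$ for nonzero integers $A,B$ with $72|AB|(|A|+|B|)\le3^{m/2}$. If $\C_{(\theta,i,j)}$ has minimum distance $5$, then it is monomially equivalent to $\C_{(0,1,d)}$ for one of the PN monomials $x^d$ of Lemma \ref{lem-CM}.
\end{Corollary}

\begin{IEEEproof}
By Lemma \ref{lem-sphere} and the proof of Theorem \ref{thm-main}, after exchanging $(i,A)$ with $(j,B)$ if necessary, we have $i\equiv u+\theta$ and $j\equiv ud+\theta\pmod n$, where $\gcd(u,n)=1$ and $x^d$ is PN. Then $2Bd\equiv2A\pmod n$. The result follows from Theorem \ref{thm-PN}, Remark \ref{rem-three} and (\ref{eq-shift}).
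\end{IEEEproof}

\section{Conclusions}

We have shown that, for every $m>1$, the ternary cyclic codes with parameters $[3^m-1,3^m-2m-2,5]$ are exactly those obtained from PN monomials, so that the sufficient conditions of \cite{CDY} and \cite{LLHDT} cannot be weakened. We have also determined the PN monomials, and with them the optimal codes, whose exponents are small fractions modulo $3^m-1$. An explicit list for unrestricted exponents is not obtained here. By Theorem \ref{thm-main}, producing such a list is the same problem as classifying the planar monomials in characteristic three. Our use of the Weil bound in Lemma \ref{lem-transfer} requires the inequality in (\ref{eq-height}), and that problem remains open beyond the ranges of Theorems \ref{thm-Zieve} and \ref{thm-PN}.

\begin{thebibliography}{99}

\bibitem{BZ} J. Bao, H. Zou, ``Counterexamples, constructions, and nonexistence results for optimal ternary cyclic codes,'' arXiv:2601.12427, 2026.

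\bibitem{BB} C. Beierle, T. Beyne, ``A degree bound for planar functions,'' {\em Combinatorial Theory,} vol. 5, no. 3, 2025.

\bibitem{CCZ} C. Carlet, P. Charpin, V. Zinoviev, ``Codes, bent functions and permutations suitable for DES-like cryptosystems,'' {\em Des. Codes Cryptogr.,} vol. 15, pp. 125--156, 1998.

\bibitem{CDY} C. Carlet, C. Ding, J. Yuan, ``Linear codes from perfect nonlinear mappings and their secret sharing schemes,'' {\em IEEE Trans. Inform. Theory,} vol. 51, no. 6, pp. 2089--2102, 2005.

\bibitem{Cohen} S. D. Cohen, ``The distribution of polynomials over finite fields,'' {\em Acta Arith.,} vol. 17, pp. 255--271, 1970.

\bibitem{Coulter} R. S. Coulter, ``The classification of planar monomials over fields of prime square order,'' {\em Proc. Amer. Math. Soc.,} vol. 134, pp. 3373--3378, 2006.

\bibitem{CM} R. S. Coulter, R. W. Matthews, ``Planar functions and planes of Lenz--Barlotti class II,'' {\em Des. Codes Cryptogr.,} vol. 10, no. 2, pp. 167--184, 1997.

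\bibitem{DH} C. Ding, T. Helleseth, ``Optimal ternary cyclic codes from monomials,'' {\em IEEE Trans. Inform. Theory,} vol. 59, no. 9, pp. 5898--5904, 2013.

\bibitem{Fried} M. Fried, ``The field of definition of function fields and a problem in the reducibility of polynomials in two variables,'' {\em Illinois J. Math.,} vol. 17, pp. 128--146, 1973.

\bibitem{HMM} F. Hernando, G. McGuire, F. Monserrat, ``On the classification of exceptional planar functions over $\mathbb F_p$,'' {\em Geom. Dedicata,} vol. 173, 2014.

\bibitem{KOPS} D. J. Katz, K. R. O'Connor, K. Pacheco, Y. Sapozhnikov, ``Almost perfect nonlinear power functions with exponents expressed as fractions,'' arXiv:2307.15657.

\bibitem{Leducq} E. Leducq, ``Functions which are PN on infinitely many extensions of $\mathbb F_p$, $p$ odd,'' {\em Des. Codes Cryptogr.,} vol. 75, 2015.

\bibitem{LLHDT} N. Li, C. Li, T. Helleseth, C. Ding, X. Tang, ``Optimal ternary cyclic codes with minimum distance four and five,'' {\em Finite Fields Appl.,} vol. 30, pp. 100--120, 2014. Statement numbers refer to arXiv:1309.1218.

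\bibitem{Sti} H. Stichtenoth, {\em Algebraic Function Fields and Codes,} 2nd ed. Berlin: Springer, 2009.

\bibitem{WYZZ} G. Wu, Z. You, Z. Zha, Y. Zhang, ``Several new classes of optimal ternary cyclic codes with two or three zeros,'' arXiv:2407.07332, 2024.

\bibitem{Zieve} M. E. Zieve, ``Planar functions and perfect nonlinear monomials over finite fields,'' {\em Des. Codes Cryptogr.,} vol. 75, pp. 71--80, 2015.

\bibitem{Zs} K. Zsigmondy, ``Zur Theorie der Potenzreste,'' {\em Monatsh. Math. Phys.,} vol. 3, pp. 265--284, 1892.

\end{thebibliography}
\end{document}
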